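\documentclass[reqno]{amsproc}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{url,hyperref}
\hypersetup{citecolor=blue, linkcolor=blue, colorlinks=true}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\N}{\mathrm{N}}
\newcommand\s{\mathcal{S}}
\newcommand\F{\mathbb{F}}
\newcommand\h{\mathsf{H}}

\title{A direct proof that special sets of $\h(3,q^2)$ are classical}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Hermitian Veronesean, special set, lemma of tangents}

\subjclass[2020]{51E12, 05B25, 51E20}

\begin{document}

\begin{abstract}
Bamberg and Kealley (2026) showed that the Hermitian Veronesean is the only special set of
$\h(3,q^2)$, $q$ odd, by reducing the problem to an earlier characterisation in terms of triangles in perspective.
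We give a one-page proof from the definition, which uses no previous result on special sets.
\end{abstract}

\maketitle

\section{Introduction}

Special sets first arose in a construction of generalised quadrangles due to Shult and Thas \cite{ShultThas},
and they owe their name to Shult \cite{Shult}. Let $q$ be odd, write $\bar x:=x^q$ for $x\in\F_{q^2}$, and let
$\h(3,q^2)$ be the surface of $\PG(3,q^2)$ consisting of the singular points of the Hermitian form
\[
h(X,Y):=X_0\bar Y_3+X_3\bar Y_0-X_1\bar Y_1-X_2\bar Y_2.
\]
Singular points $X$ and $Y$ are \emph{collinear} if $h(X,Y)=0$. A set $\s$ of $q^2+1$ pairwise non-collinear
singular points is \emph{special} if each singular point outside $\s$ is collinear with either none or exactly two of its members.
The standard example is the \emph{Hermitian Veronesean}
\[
\mathcal{V}:=\{(1,x,\bar x,x\bar x):x\in\F_{q^2}\}\cup\{(0,0,0,1)\}.
\]

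For many years, $\mathcal{V}$ was known to be the only example just under extra hypotheses.
Cossidente, King and Marino \cite[Theorem 3.1]{CKM}, Thas \cite[Theorem 6.4]{Thas}, and Bamberg, Monzillo and Siciliano
\cite[Corollary 5.3]{BMS} treated the case in which every triangle of $\s$ is \emph{in perspective}.
Bamberg and Van de Voorde \cite[Corollary 2.5]{BV} required this only of the triangles through one point.
Bamberg and Kealley \cite{BK} then proved that the latter hypothesis always holds, and so obtained the following theorem.

\begin{theorem}[Bamberg and Kealley]\label{main}
For $q$ odd, every special set of $\h(3,q^2)$ is the image of $\mathcal{V}$ under a linear isometry of $h$.
In particular, it is projectively equivalent to the Hermitian Veronesean.
\end{theorem}

The purpose of this note is to give a simpler proof. We keep one idea from \cite[Theorem 2.3]{BK}, which is to compare
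products taken along two concurrent totally isotropic lines. We show that this comparison needs none of the preparation
that it receives there, and that a count then finishes the proof in place of the characterisations above.

\section{Setup and proof of the theorem}

We use three textbook facts (see \cite[Chapters 7 and 10]{Taylor}). The norm $\N(x):=x\bar x$ maps $\F_{q^2}^*$ onto $\F_q^*$.
Every line of $\PG(3,q^2)$ contains a singular point. If two linearly independent lists of vectors have the same
Gram matrix, then a linear isometry of $h$ maps one to the other (Witt's theorem).

Let $\s$ be a special set. Besides $|\s|=q^2+1$, we need only the following part of the definition:
\begin{equation}\tag{$*$}\label{star}
\text{the points of $\s$ are pairwise non-collinear, and no singular point is collinear with three of them.}
\end{equation}
We use the same letter for a point and for a vector chosen to represent it. Fix $P\in\s$, and scale the other vectors so that
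\begin{equation}\label{scaling}
h(P,X)=1\quad\text{for all }X\in\s\setminus\{P\}.
\end{equation}

\begin{proposition}[{cf.\ \cite[Theorem 2.3]{BK}}]\label{real}
For all $A,B\in\s$, we have $h(A,B)\in\F_q$.
\end{proposition}

\begin{proof}
We may suppose that $A\ne B$. Take a singular point $Y$ on the line $\langle A,B\rangle^\perp$. It differs from $A$ and $B$, as $h(A,B)\neq0$.
For $X\in\s\setminus\{A\}$, put $z_X:=h(Y,X)/h(A,X)$. The singular point $Y-z_XA$ is collinear with both $A$ and $X$, so the $q^2$ values
$z_X$ are distinct by \eqref{star}. As $z_B=0$, the others are precisely the elements of $\F_{q^2}^*$.
This remains true if we interchange $A$ and $B$ and keep $Y$. Hence, with $X$ running through $\s$,
\[
\prod_{X\ne A,B}\frac{h(Y,X)}{h(A,X)}=\prod_{z\in\F_{q^2}^*}z=\prod_{X\ne A,B}\frac{h(Y,X)}{h(B,X)}.
\]
The numerators are nonzero and cancel. In terms of $\pi(A):=\prod_{X\ne A}h(A,X)$, we are left with
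\begin{equation}\label{tangents}
\frac{h(A,B)}{\pi(A)}=\frac{h(B,A)}{\pi(B)}\quad\text{for all distinct }A,B\in\s.
\end{equation}
By \eqref{scaling}, the case $B=P$ says that $\pi$ is constant on $\s$. So \eqref{tangents} reads
$h(A,B)=h(B,A)=\overline{h(A,B)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose two more points $Q,R\in\s$. Replacing the vector $P$ by $P/\bar\lambda$, and every other $X\in\s$ by $\lambda X$,
preserves \eqref{scaling} and multiplies $h(Q,R)\in\F_q^*$ by $\N(\lambda)$. We can therefore arrange that $h(Q,R)=1$.
The Gram matrix of $P,Q,R$ then has zeros on the diagonal and ones elsewhere, and determinant $2\ne0$. By Witt's theorem, we may take
\[
P=(0,0,0,1),\qquad Q=(1,0,0,0),\qquad R=(1,1,1,1).
\]
As $q$ is odd, every vector can be written uniquely as $X=(t,a+b,a-b,c)$, and then
\begin{equation}\label{form}
h(X,X')=t\,\overline{c'}+c\,\overline{t'}-2a\,\overline{a'}-2b\,\overline{b'}.
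\end{equation}

Let $X,X'\in\s\setminus\{P\}$. Then $t=t'=1$ by \eqref{scaling}, and \eqref{form} lies in $\F_q$ by Proposition \ref{real}.
Taking first $X'=Q$, then $X'=R$, and then $X'$ arbitrary, we find in turn that
\[
c\in\F_q,\qquad a\in\F_q,\qquad b\,\overline{b'}\in\F_q.
\]
If $b'\neq0$, then $b/b'=b\,\overline{b'}/\N(b')\in\F_q$, so all the values of $b$ lie in $\beta\F_q$ for a single $\beta\in\F_{q^2}^*$.
Also, $h(X,X)=0$ gives $c=a^2+\N(b)$. This leaves only $q^2$ candidates for the $q^2$ points of $\s\setminus\{P\}$, and so all of them occur:
\begin{equation}\label{shape}
\s\setminus\{P\}=\{(1,\,a+b,\,a-b,\,a^2+\N(b)) : a\in\F_q,\ b\in\beta\F_q\}.
\end{equation}

The points with $b=\beta$ are not collinear with $Q$, so $a^2+\N(\beta)\ne0$ for all $a\in\F_q$.
Hence a square root $\theta\in\F_{q^2}$ of $-\N(\beta)$ lies outside $\F_q$. Thus $\bar\theta=-\theta$ and $\N(\theta)=-\theta^2=\N(\beta)$.
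By \eqref{form}, multiplying the coordinate $b$ by $\theta/\beta$ is an isometry fixing $P$, so we may assume that $\beta=\theta$ in \eqref{shape}.
Now $x:=a+b$ runs through $\F_{q^2}$, with $a-b=\bar x$ and $a^2+\N(b)=a^2-b^2=x\bar x$. That is, $\s=\mathcal{V}$.
\end{proof}

\section{Some remarks on the argument}

Multiplying together the nonzero elements of the field is Segre's device \cite{Segre}, and \eqref{tangents} is an analogue of his
lemma of tangents. Its application to special sets is due to Bamberg and Kealley, who drew on M\"uller's proof \cite{Muller} of Segre's theorem.
Our way of passing from \eqref{tangents} to a symmetry, by scaling against one base point, is modelled on the coordinate-free
lemma of tangents of Ball and Lavrauw \cite{BallLavrauw}.

The proof in \cite{BK} is shortened here in two places. First, that proof begins by evaluating $\pi(A)$ in a separate product argument
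\cite[Proposition 2.2]{BK}, based on a parametrisation of $\s$ from \cite[Corollaries 3.3 and 3.4]{BV}.
If $\pi$ is instead carried along as an unknown, its constancy is just the case $B=P$ of \eqref{tangents}.
So that proposition and the parametrisation can be dropped, as can the value of $\prod_{z\neq0}z$ \cite[Lemma 2.1]{BK}.
Second, \cite{BK} concludes by converting Proposition \ref{real} into a statement about triangles in perspective
\cite[Proposition 5.1]{BMS} and quoting \cite[Corollary 2.5]{BV}. The implication from Proposition \ref{real} to Theorem \ref{main}
was therefore known, but the count in \eqref{shape} gives it without either result. Geometrically, the count recovers
the familiar description of $\mathcal{V}$ as an elliptic quadric of a Baer subgeometry (see \cite[Section 2.1]{LLP}).

Special sets are also defined as sets of $q^2+1$ singular points, every three of which span a nondegenerate plane.
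The proof applies directly to this definition too. Indeed, a nondegenerate plane contains no totally isotropic line,
and the points collinear with a singular point $Y$ lie in the degenerate plane $Y^\perp$, so \eqref{star} holds.

\begin{thebibliography}{99}

\bibitem{BallLavrauw}
S.~Ball and M.~Lavrauw, \emph{Planar arcs}, J. Combin. Theory Ser. A \textbf{160} (2018), 261--287; arXiv:1705.10940.

\bibitem{BK}
J.~Bamberg and E.~Kealley, \emph{Every special set of the Hermitian surface $\h(3,q^2)$ is classical}, arXiv preprint, July 2026.

\bibitem{BMS}
J.~Bamberg, G.~Monzillo and A.~Siciliano, \emph{Pseudo-ovals of elliptic quadrics as Delsarte designs of association schemes},
Linear Algebra Appl. \textbf{624} (2021), 281--317; arXiv:2104.07999.

\bibitem{BV}
J.~Bamberg and G.~Van de Voorde, \emph{On the Hermitian Veronesean}, preprint (results numbered as cited in \cite{BK}).

\bibitem{CKM}
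A.~Cossidente, O.~H.~King and G.~Marino, \emph{Special sets of the Hermitian surface and Segre invariants},
European J. Combin. \textbf{27} (2006), 629--634.

\bibitem{LLP}
M.~Lavrauw, S.~Lia and F.~Pavese, \emph{On the geometry of the Hermitian Veronese curve and its quasi-Hermitian surfaces}, arXiv:2303.01953.

\bibitem{Muller}
P.~M\"uller, \emph{Another proof of Segre's theorem about ovals}, arXiv:1311.3082.

\bibitem{Segre}
B.~Segre, \emph{Ovals in a finite projective plane}, Canadian J. Math. \textbf{7} (1955), 414--416.

\bibitem{Shult}
E.~E.~Shult, \emph{Problems by the wayside}, Discrete Math. \textbf{294} (2005), 175--201.

\bibitem{ShultThas}
E.~E.~Shult and J.~A.~Thas, \emph{Constructions of polygons from buildings}, Proc. London Math. Soc. (3) \textbf{71} (1995), 397--440.

\bibitem{Taylor}
D.~E.~Taylor, \emph{The geometry of the classical groups}, Heldermann, Berlin, 1992.

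\bibitem{Thas}
J.~A.~Thas, \emph{Generalized ovals in $\PG(3n-1,q)$, with $q$ odd}, Pure Appl. Math. Q. \textbf{7} (2011), 1007--1035.

\end{thebibliography}

\end{document}
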